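\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newcommand{\nc}{\newcommand}
\nc{\I}{{\bf 1}}\nc{\R}{\mathbb R}\nc{\N}{\mathbb N}
\nc{\BP}{\mathbb P}\nc{\BE}{\mathbb E}\nc{\BQ}{\mathbb Q}
\nc{\bE}{\mathbf E}\nc{\bL}{\mathbf L}\nc{\by}{\mathbf y}
\nc{\bs}{\mathbf s}\nc{\bu}{\mathbf u}\nc{\bi}{\mathbf i}
\nc{\cH}{\mathcal H}\nc{\dint}{{\rm d}}\nc{\eps}{\varepsilon}
\nc{\tod}{\overset{d}{\longrightarrow}}
\DeclareMathOperator{\BV}{Var}

\begin{document}
\title{Central and non-central limit theorems for\\ general functionals of Poisson flat processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
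\noindent
We study spatial averages of quasi-local functionals of a stationary Poisson process of $k$-flats in $\R^d$. The functionals need not be U-statistics or additive. A central limit theorem with a rate of convergence is proved for every directional distribution. For directional distributions with a bounded density we determine the normalisation and the limit law whenever the variance exceeds the volume of the window by a power, and we prove a theorem of Breuer-Major type. The main application is a limit theory for empirical means of general cell characteristics in Poisson hyperplane tessellations. In the isotropic case the leading Gaussian term cancels for every characteristic that depends only on shape. In a window of size $r$ the proportion of simplices has non-Gaussian fluctuations of order $1/r$ in every dimension $d\ge3$, and Gaussian fluctuations of order $\sqrt{\log r}/r$ in the plane.
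\end{abstract}

\noindent\textit{MSC (2020) subject classifications:} Primary: 60D05; 60F05. Secondary: 60G55; 60H07.

\section{Introduction}

Let $\eta$ be a stationary Poisson process of $k$-flats in $\R^d$, where $1\le k\le d-1$, and let $q:=d-k$. A function $X$ of $\eta$ that is essentially determined by the flats passing near the origin generates a stationary random field. We want to find the limit law of its spatial averages
\begin{equation}\label{Fr}
F_r:=\int\varphi(x/r)\big(X(\eta-x)-\BE X(\eta)\big)\,\dint x
\end{equation}
as $r\to\infty$, where $\varphi$ is bounded and measurable with bounded support. In the isotropic case two unit balls at distance $t$ are hit by a common flat with a probability of order $t^{-q}$. This is not integrable over $\R^d$, so the usual limit theorems for weakly dependent fields do not apply.

Limit theorems are known for functionals with a special structure. Paroux \cite{Par}, Heinrich, Schmidt and Schmidt \cite{HSS} and Heinrich \cite{Hein} treated quantities such as the number and the volume of the intersections of Poisson lines or hyperplanes. These are Poisson U-statistics in the sense of \cite{RS}. Last, Penrose, Schulte and Th\"ale \cite{LPST}, whose paper is our starting point, used the finite chaos expansion of such statistics to prove central limit theorems, with rate $r^{-q/2}$, for general functionals of intersection processes. For unions of Poisson cylinders, volume and surface content were treated in \cite{HS}, and additive functionals by Betken, Schulte and Th\"ale \cite{BST}. All these limits are Gaussian and occur at the scale $r^{d-q/2}$.

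Most of the classical statistics of a Poisson hyperplane tessellation have neither structure. Let $\bar h_r$ be the mean of a characteristic $h$ over the cells in a window $rW$. By ergodic theorems going back to Miles, $\bar h_r$ converges to $\BE h(Z)$, where $Z$ is the typical cell (see \cite{HugS,SW}). For instance, the proportion of triangles in an isotropic line tessellation tends to $2-\pi^2/6$, see \cite{Miles64}. To our knowledge the fluctuations have not been determined even in this example.

We prove a central limit theorem for $\sqrt r(\bar h_r-\BE h(Z))$ for every measurable $h$ of polynomial growth and every directional distribution (Theorem \ref{thcells}). In the isotropic case, however, the limit is zero for \emph{all} characteristics that depend only on the shape of a cell. We find the next order for these (Theorem \ref{thshape}). In particular, if $\bar h_r$ is the proportion of simplices and $p_d$ is its limit, then
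\begin{equation}\label{intro}
\frac{r}{\sqrt{\log r}}(\bar h_r-p_2)\tod Y_2\quad(d=2),\qquad
r(\bar h_r-p_d)\tod Y_d\quad(d\ge3).
\end{equation}
Here $Y_2$ is a non-degenerate Gaussian variable, while $Y_d$ is a non-zero element of the second Wiener chaos for every $d\ge3$ (Theorem \ref{thsimplex}). So this basic statistic is not asymptotically normal in any dimension $d\ge3$.

These results come from three theorems on general averages \eqref{Fr}. Theorem \ref{thclt} is the central limit theorem at the scale $r^{d-q/2}$. Theorem \ref{thnclt} attaches to $X$ an exponent $\alpha\in\N\cup\{\infty\}$. If $\alpha<d$, then $r^{\alpha/2-d}F_r$ converges to an explicit non-zero finite sum of multiple Wiener integrals over the space of flats. Otherwise the variance is $o(r^{d+\eps})$ for every $\eps>0$. Theorem \ref{thbm} shows that the chaoses of order $n\ge d/q$ are together asymptotically Gaussian, at the scale $r^{d/2}$ or $(r^d\log r)^{1/2}$. We do not give a general limit theorem for the case that $\alpha\ge d$ and chaoses of lower order are present. Example \ref{exfail} shows that the central limit theorem can then fail even if the covariance function decays rapidly.

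Theorems \ref{thnclt} and \ref{thbm} are counterparts of the theorems of Dobrushin and Major \cite{DM}, Taqqu \cite{Taq} and Breuer and Major \cite{BM} on Gaussian fields. We use the spectral method of \cite{DM} and contraction estimates like those in \cite{NPP}. For flats one must also control tuples that are almost in degenerate position, which we do by a truncation and the cumulant formula of \cite{LPST}. Theorem \ref{thclt} uses the second order Poincar\'e inequality of \cite{LPS}, as does \cite{BST}. Wiener chaos limits for degenerate U-statistics appear in \cite{DyM,LRP}, and a cancellation of the first chaos similar to ours is studied for cluster counts of the Gaussian free field in \cite{MM}.

Section \ref{secprel} fixes the setting, and Section \ref{secvar} contains the estimates for variances and cumulants. The general limit theorems are proved in Sections \ref{secclt} and \ref{secnclt}. Tessellations are the subject of Section \ref{sectess}.

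\section{Preliminaries}\label{secprel}

Let $A(d,k)$ and $G(d,k)$ be the spaces of affine and of linear $k$-dimensional subspaces of $\R^d$. After a dilation we may assume that $\eta$ has the intensity measure
$$
\lambda(\cdot)=\int_{G(d,k)}\int_{L^\perp}\I\{L+y\in\cdot\}\,\dint y\,\BQ(\dint L),
$$
where the directional distribution $\BQ$ is a probability measure. Densities of $\BQ$ refer to the Haar measure, which corresponds to the isotropic case. We write $P_L$ for the orthogonal projection onto $L^\perp$, $|E|$ for the distance of a flat $E$ from the origin, $B_r$ for the closed centred ball of radius $r$, and $\cH^j$ for Hausdorff measure. A tuple of flats is written as $\bE=\bL+\by=(L_i+y_i)_{i\le n}$ with $y_i\in L_i^\perp$, and $\bE-x:=(E_i-x)_{i\le n}$. The norm of $L^2(\lambda^n)$ is $\|\cdot\|_n$. We assume $r\ge3$, and $C$ denotes constants that do not depend on $r$.

For a function $F$ of $\eta$ let $D_EF:=F(\eta+\delta_E)-F(\eta)$ and $D^n_\bE:=D_{E_1}\cdots D_{E_n}$. Let $I_n$ be the $n$-fold Wiener-It\^o integral with respect to $\eta$. If $\BE F^2<\infty$, then by \cite{LP} there is the orthogonal expansion
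$$
F=\BE F+\sum_{n\ge1}F^{(n)},\qquad F^{(n)}:=\frac1{n!}I_n(T_nF),\qquad T_nF(\bE):=\BE D^n_\bE F,
$$
with $\BV F^{(n)}=\|T_nF\|_n^2/n!$. Apply this to $D^m_\bE F$ and integrate over $\bE$. This shows that $\int\BE(D^mF)^2\dint\lambda^m$, if finite, equals $\sum_{n\ge m}\frac{n!}{(n-m)!}\BV F^{(n)}$. Hence
\begin{equation}\label{poinc}
\sum_{n\ge N}\BV F^{(n)}\le\frac1N\int\BE(D^m_\bE F)^2\,\lambda^m(\dint\bE),\qquad N\ge m\ge1.
\end{equation}

We call a measurable function $X$ of $\eta$ \emph{quasi-local} if $\BE X^4<\infty$ and, for all $n,p\in\N$,
$$
\big(\BE(D^n_\bE X)^4\big)^{1/4}\le C_{n,p}\prod_{i=1}^n(1+|E_i|)^{-p},\qquad\lambda^n\text{-a.e. }\bE.
$$
In Sections \ref{secvar}--\ref{secnclt} we fix a quasi-local $X$, define $F_r$ by \eqref{Fr} and put
\begin{equation}\label{an}
g_n:=T_nX,\qquad a_n(\bL):=\int g_n(\bL+\by)\,\dint\by.
\end{equation}
The functions $a_n$ are bounded and symmetric. In proofs we let $\varphi$ vanish outside $B_1$, which amounts to changing $r$ by a constant factor. Put $\omega(t):=(1+t)^{-d-1}$. Stationarity, Fubini's theorem and Minkowski's inequality give
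\begin{gather}
f_{n,r}(\bE):=T_nF_r(\bE)=\int\varphi(x/r)g_n(\bE-x)\,\dint x,\label{fnr}\\
|f_{n,r}(\bE)|\le\big(\BE(D^n_\bE F_r)^4\big)^{1/4}\le CU_r(\bE),\qquad U_r(\bE):=\int_{B_r}\prod_{i=1}^n\omega(|E_i-x|)\,\dint x.\label{Ur}
\end{gather}
We shall often use the elementary convolution bound
\begin{equation}\label{conv}
\int_{L^\perp}\omega(|y-P_Lx|)\,\omega(|y-P_Lx'|)\,\dint y\le C\omega(|P_L(x-x')|).
\end{equation}
With $\rho(z):=\int\omega(|P_Lz|)\,\BQ(\dint L)$ it yields, together with \eqref{poinc},
\begin{equation}\label{tail}
\|U_r\|_m^2+N\sum_{n\ge N}\BV F_r^{(n)}\le C_m\,r^d\int_{B_{2r}}\rho(z)^m\,\dint z,\qquad N\ge m\ge1.
\end{equation}
For every $\BQ$ we have $\int_{B_{2r}}\rho(z)\,\dint z\le Cr^k$. For a unit vector $e$ and $\eps\le1$, the Haar measure of $\{L:|P_Le|\le\eps\}$ is of exact order $\eps^q$. Therefore
\begin{equation}\label{rho}
\rho(z)\le C(1+|z|)^{-q}\qquad\text{if $\BQ$ has a bounded density,}
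\end{equation}
and in the isotropic case there is a matching lower bound.

\section{Asymptotic behaviour of variances and cumulants}\label{secvar}

For $z\in\R^d$ define $c_n(\bL,z):=\int g_n(\bL+\by)g_n(\bL+\by-z)\,\dint\by$.

\begin{proposition}\label{prvar}
{\rm(a)} The limit $\sigma^2:=\lim_{r\to\infty}r^{q-2d}\BV F_r$ exists, is finite and satisfies
\begin{equation}\label{sigma}
\sigma^2\ge\int a_1(L)^2\int_{L^\perp}\Big(\int_{L+y}\varphi\,\dint\cH^k\Big)^2\dint y\,\BQ(\dint L),
\end{equation}
with equality if $\BQ$ has no atoms.

{\rm(b)} If $\BQ$ has a bounded density and $mq>d$, then
$$
\lim_{r\to\infty}r^{-d}\sum_{n\ge m}\BV F_r^{(n)}=\int\varphi^2\,\dint x\,\sum_{n\ge m}\frac1{n!}\iint c_n(\bL,z)\,\dint z\,\BQ^n(\dint\bL)<\infty.
$$

{\rm(c)} Let $d=2$ and let $\eta$ be isotropic. If $a_2(L_1,L_2)\to a_*$ uniformly as the angle between $L_1$ and $L_2$ tends to zero, then
$$
\lim_{r\to\infty}\frac{\sum_{n\ge2}\BV F_r^{(n)}}{r^2\log r}=\frac{a_*^2}{\pi}\int\varphi^2\,\dint x.
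$$
\end{proposition}

\begin{proof}
The function $\Phi(z):=\int\varphi(x)\varphi(x+z)\,\dint x$ is continuous and vanishes outside $B_2$. By \eqref{fnr} and \eqref{conv},
\begin{equation}\label{norm}
\|f_{n,r}\|_n^2=r^d\iint\Phi(z/r)c_n(\bL,z)\,\dint z\,\BQ^n(\dint\bL),\qquad|c_n(\bL,z)|\le C\prod_{i=1}^n\omega(|P_{L_i}z|).
\end{equation}

(a) Note that $2d-q=d+k$. Substitute $z=rz_1+z_2$ with $z_1\in L_1$ and $z_2\in L_1^\perp$. This produces a factor $r^k$ and the integrand $\Phi(z_1+z_2/r)c_n(\bL,rz_1+z_2)$, which is dominated by $C\I\{|z_1|\le2\}\omega(|z_2|)$. If some $L_i$ differs from $L_1$, the integrand tends to zero for almost all $z_1$. Otherwise it tends to $\Phi(z_1)c_n(\bL,z_2)$. So $r^{-d-k}\|f_{n,r}\|_n^2$ converges. The limit is the right-hand side of \eqref{sigma} if $n=1$, and it is zero if $n\ge2$ and $\BQ$ has no atoms. By \eqref{tail} with $m=1$ we may sum over $n$.

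(b) For each $n\ge m$ the function $\rho^n$ is integrable, so dominated convergence applies in \eqref{norm}. By \eqref{tail} we may sum over $n$.

(c) By (b) only $n=2$ matters. The angle $\theta$ between $L_1$ and $L_2$ is uniformly distributed on $(0,\pi/2)$. Fix $M\ge1$. The inner integral in \eqref{norm} is $O(r)$, so angles $\theta<M/r$ contribute $O(Mr^2)$. The linear map $\Pi z:=(P_{L_1}z,P_{L_2}z)$ has Jacobian $\sin\theta$, and its inverse has norm at most $C/\theta$. Moreover $c_2(\bL,z)=R_\bL(\Pi z)$, where $R_\bL$ is the autocorrelation of $\by\mapsto g_2(\bL+\by)$. Thus $|R_\bL(\by)|\le C\omega(|y_1|)\omega(|y_2|)$ and $\int R_\bL\,\dint\by=a_2(\bL)^2$. For $\theta\ge M/r$ the inner integral is therefore
$$
\frac1{\sin\theta}\int\Phi(\Pi^{-1}\by/r)R_\bL(\by)\,\dint\by=\frac{\Phi(0)a_2(\bL)^2+O(\eps_M)}{\sin\theta},
$$
uniformly in $\bL$ and $r$, where $\eps_M\to0$ as $M\to\infty$. Integrate against $(2/\pi)\,\dint\theta$, divide by $2\log r$, and let first $r$ and then $M$ tend to infinity.
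\end{proof}

For $nq\ge d$ (which forces $n\ge2$) put
$$
v_n(r):=r^d\quad\text{if }nq>d,\qquad v_n(r):=r^d\log r\quad\text{if }nq=d.
$$
The next result shows that the fourth cumulant $\gamma_4$ is negligible at this scale once almost degenerate tuples of directions are removed.

\begin{proposition}\label{prcum}
Let $\BQ$ have a bounded density, let $nq\ge d$ and let $\eps>0$. There is a symmetric open set $\Gamma\subset G(d,k)^n$ such that $f'_{n,r}(\bL+\by):=\I_\Gamma(\bL)f_{n,r}(\bL+\by)$ satisfies
$$
\limsup_{r\to\infty}\frac{\|f_{n,r}-f'_{n,r}\|_n^2}{v_n(r)}\le\eps,\qquad\lim_{r\to\infty}\frac{\gamma_4(I_n(f'_{n,r}))}{v_n(r)^2}=0.
$$
\end{proposition}

\begin{proof}
\emph{Step 1: the truncation.} Put $d^*:=d$ if $nq>d$, and $d^*:=d-1$ if $nq=d$. Let $\Gamma_\delta$ be the set of all $\bL$ such that, for each non-empty $J\subset\{1,\dots,n\}$, the matrix $\sum_{i\in J}P_{L_i}$ has at least $\min\{|J|q,d^*\}$ eigenvalues larger than $\delta$. By \eqref{Ur} and \eqref{conv}, the choice $\Gamma=\Gamma_\delta$ gives
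$$
\|f_{n,r}-f'_{n,r}\|_n^2\le Cr^d\int_{B_{2r}}\rho_\delta(z)\,\dint z,\qquad\rho_\delta(z):=\int_{\Gamma_\delta^c}\prod_{i=1}^n\omega(|P_{L_i}z|)\,\BQ^n(\dint\bL).
$$
In bounding this we may take $\BQ$ to be the Haar measure. Independent uniform subspaces are almost surely in general position, so $\rho_\delta\to0$ pointwise as $\delta\to0$. If $nq>d$, the first assertion follows for small $\delta$, because $\rho_\delta\le\rho^n$ and $\rho^n$ is integrable.

Now let $nq=d$. The function $\rho_\delta$ is radial. Fix a unit vector $e$ and consider the probability measures $\rho(te)^{-1}\omega(t|P_Le|)\,\BQ(\dint L)$. They are invariant under the orthogonal maps fixing $e$, and they give mass $O(t^{q-d-1})$ to each set $\{|P_Le|\ge\eps'\}$. As $t\to\infty$ they therefore converge weakly to the law under which $L^\perp$ is a uniform $q$-dimensional subspace of $e^\perp$. Under the $n$-th power of this law, $\sum_{i\in J}P_{L_i}$ has rank $\min\{|J|q,d-1\}$ almost surely. Since $\Gamma_\delta^c$ is closed, the portmanteau theorem gives
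$$
\lim_{\delta\to0}\limsup_{|z|\to\infty}\rho_\delta(z)/\rho(z)^n=0.
$$
By \eqref{rho} the first assertion again holds for small $\delta$. We fix such a $\delta$ and put $u:=\I_{\Gamma_\delta}U_r$. Then $|f'_{n,r}|\le Cu$, and $\|u\|_n^2\le Cv_n(r)$ by \eqref{tail}.

\emph{Step 2: sections.} We claim that
\begin{equation}\label{slice}
\zeta^2:=\max_{1\le l\le n}\ \sup_{E_1,\dots,E_l}\|u(E_1,\dots,E_l,\cdot)\|_{n-l}^2=o(v_n(r)),
\end{equation}
where $\|\cdot\|_0$ is the absolute value. Fix $E_i=L_i+y_i$, $i\le l$, for which the section is not identically zero. Put $j:=d-\min\{lq,d^*\}$ and $\Pi x:=(P_{L_i}x)_{i\le l}$. By the definition of $\Gamma_\delta$, we have $|\Pi x|\ge\sqrt\delta\,|x|$ on a subspace $V$ of dimension $d-j$. The function $\Omega(x):=\prod_{i\le l}\omega(|E_i-x|)$ is at most $\omega(|\by-\Pi x|)$, so its integral over any translate of $V$ is at most $C$. Hence its integral over any ball of radius $t\ge1$ is at most $Ct^j$. By \eqref{conv}, \eqref{rho} and a dyadic decomposition, the squared norm of the section is at most
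$$
C\int_{B_r}\int_{B_r}\Omega(x)\Omega(x')\rho(x-x')^{n-l}\,\dint x'\dint x\le Cr^j\sum_{i\ge0:\,2^i\le4r}2^{i(j-(n-l)q)}.
$$
If $lq\le d^*$, then $j=d-lq\le(n-l)q$ and the bound is $O(r^{d-1}\log r)$. If $lq>d^*$, then $j=d-d^*$. The bound is then $O(\log r)$ if $nq>d$, and $O(r^2)$ if $nq=d$. This proves \eqref{slice}.

\emph{Step 3: contractions.} For $1\le l\le n-1$ let $u\otimes_lu$ arise from $u\otimes u$ by identifying $l$ variables of the two factors and integrating them out. We claim that
\begin{equation}\label{contr}
\vartheta:=\max_{1\le l\le n-1}\|u\otimes_lu\|_{2n-2l}=o(v_n(r)).
\end{equation}
By \eqref{conv} the squared norm is at most
$$
C\int_{B_r^4}\rho(x_1-x_2)^l\rho(x_2-x_3)^{n-l}\rho(x_3-x_4)^l\rho(x_4-x_1)^{n-l}\,\dint(x_1,\dots,x_4).
$$
Choose $a,b\in(0,d)$ with $a\le lq$ and $b\le(n-l)q$, such that $a+b=d$ if $nq=d$, and $d<a+b<3d/2$ if $nq>d$. By \eqref{rho}, scaling and the Cauchy-Schwarz inequality, the last expression is at most
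$$
Cr^{4d-2a-2b}\int_{B_1^2}\Big(\int_{B_1}|x-y|^{-a}|y-x'|^{-b}\,\dint y\Big)^2\dint(x,x').
$$
The inner integral is at most $C\log(4/|x-x'|)$ in the first case and $C|x-x'|^{d-a-b}$ in the second. Both bounds are square integrable, and \eqref{contr} follows.

\emph{Step 4: the cumulant.} For fixed $r$ the kernel $f'_{n,r}$ is bounded by a multiple of $\prod_i\omega(|E_i|)$. Hence the cumulant formula of \cite[Theorem 3.1 and Remark 3.2]{LPST} applies. It expresses $\gamma_4(I_n(f'_{n,r}))$ as a sum over partitions of the $4n$ variables of four factors $f'_{n,r}$. Each block has at least two elements, each block contains at most one variable of each factor, and the blocks connect the four factors. The summand is the integral of the product after the variables in each block have been identified. We bound each factor by $Cu$.

If every variable occurs in exactly two factors of a product, then the integral is at most the product of the $L^2$-norms. This follows by applying the Cauchy-Schwarz inequality to one variable at a time. Suppose first that all blocks are pairs. By connectedness, two of the factors share $l$ variables for some $1\le l\le n-1$. Integrating these out first gives the bound $C\vartheta\|u\|_n^2$.

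Suppose next that some block has three or four elements. Integrating out the pairs replaces the factors by norms of their sections. At least one factor still depends on a variable, and we bound it by $\zeta$. Every remaining variable occurs in at least two of the other three factors. Integrate out those that occur exactly twice. If no variable is left, we obtain $C\zeta\|u\|_n^3$. Otherwise we bound a further factor by $\zeta$ and obtain $C\zeta^2\|u\|_n^2$. All three bounds are $o(v_n(r)^2)$ by \eqref{slice} and \eqref{contr}.
\end{proof}

\section{Central limit theorems}\label{secclt}

Let $\mathcal N$ be a standard Gaussian random variable and let $d_W$ be the Wasserstein distance. The first theorem holds for every $\BQ$.

\begin{theorem}\label{thclt}
With $\sigma^2$ as in Proposition {\rm\ref{prvar}(a)}, we have $r^{q/2-d}F_r\tod\sigma\mathcal N$. If $\sigma^2>0$, then for all large $r$,
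$$
d_W\big(F_r/\sqrt{\BV F_r},\mathcal N\big)\le Cr^{-q/2}.
$$
\end{theorem}

\begin{proof}
The case $\sigma^2=0$ is trivial. Let $F$ be centred with unit variance and $\int\BE(D_EF)^2\lambda(\dint E)<\infty$. Write $m(E)$ and $m(E,E')$ for the $L^4(\BP)$-norms of $D_EF$ and $D^2_{E,E'}F$. By \cite[Theorem 1.1]{LPS} and H\"older's inequality,
\begin{align*}
d_W(F,\mathcal N)\le{}&4\Big(\int m(E_1)m(E_2)m(E_1,E_3)m(E_2,E_3)\,\dint\lambda^3\Big)^{1/2}\\
&+\Big(\int m(E_1,E_3)^2m(E_2,E_3)^2\,\dint\lambda^3\Big)^{1/2}+\int m(E)^3\,\dint\lambda.
\end{align*}
For $F=F_r/\sqrt{\BV F_r}$ we have $m\le Cr^{-(d+k)/2}U_r$. Moreover $U_r(E,E')\le U_r(E)\le Cr^k$, while $\int U_r(E,E')\,\lambda(\dint E')\le CU_r(E)$ and $\int U_r(E)\,\lambda(\dint E)\le Cr^d$. So the first two integrals are at most $Cr^{-2d-2k}r^{3k+d}=Cr^{-q}$. The third is at most $Cr^{-3(d+k)/2}r^{2k+d}=Cr^{-q/2}$.
\end{proof}

The second theorem concerns $G_r:=\sum_{n\ge m}F_r^{(n)}$. This equals $F_r$ if the chaos expansion of $X-\BE X$ starts at order $m$.

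\begin{theorem}\label{thbm}
Let $\BQ$ have a bounded density and let $mq\ge d$. Then $s_r^2:=\BV G_r/v_m(r)$ is bounded, and
\begin{equation}\label{char}
\BE\exp\big(\bi tG_r/\sqrt{v_m(r)}\big)-\exp(-t^2s_r^2/2)\to0,\qquad t\in\R.
\end{equation}
In the situations of Proposition {\rm\ref{prvar}(b)} and {\rm(c)} (with $m=2$), $G_r/\sqrt{v_m(r)}$ thus converges in distribution to a centred Gaussian variable with the variance given there.
\end{theorem}

\begin{proof}
Boundedness follows from \eqref{tail} and \eqref{rho}. Let $\eps>0$. By \eqref{tail} and Proposition \ref{prcum} there are $N$ and truncated kernels such that $G_r':=\sum_{n=m}^NI_n(f'_{n,r})/n!$ satisfies $\BE(G_r-G_r')^2\le\eps v_m(r)$ for large $r$. The variables $I_n(f'_{n,r})/\sqrt{v_m(r)}$ are orthogonal, their variances are bounded, and their fourth cumulants tend to zero.

We use the multivariate fourth moment theorem of \cite{DVZ}, which extends \cite{DP}. It states that vectors of multiple Poisson integrals of fixed orders converge to a centred Gaussian vector if the covariance matrices converge and the fourth cumulant of each component tends to zero. Applied along subsequences, it gives \eqref{char} for $G_r'$ and its variance. Now let $\eps\to0$.
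\end{proof}

\section{Non-central limit theorems}\label{secnclt}

We now look beyond Theorem \ref{thclt} when $\sigma^2=0$. For $s_i\in L_i^\perp$ write $\langle\bs,\by\rangle:=\sum_i\langle s_i,y_i\rangle$, and define the partial Fourier transform
$$
\hat f(\bL,\bs):=\int e^{-\bi\langle\bs,\by\rangle}f(\bL+\by)\,\dint\by.
$$
It extends to $L^2(\lambda^n)$, with $\|f\|_n^2=(2\pi)^{-nq}\iint|\hat f|^2\,\dint\bs\,\dint\BQ^n$. The usual Fourier transform of $\varphi$, with the same convention, is $\hat\varphi$. By \eqref{fnr},
\begin{equation}\label{four}
\hat f_{n,r}(\bL,\bs)=r^d\,\hat\varphi\big(r(s_1+\dots+s_n)\big)\,\hat g_n(\bL,\bs).
\end{equation}
The term of degree $j$ in the Taylor expansion of $\hat g_n$ at $\bs=0$ is
$$
g_{n,j}(\bL,\bs):=\frac{(-\bi)^j}{j!}\int\langle\bs,\by\rangle^jg_n(\bL+\by)\,\dint\by.
$$
In particular $g_{n,0}=a_n$. Let $j_n\in\{0,1,\dots,\infty\}$ be the smallest $j$ for which $g_{n,j}$ does not vanish almost everywhere, and put
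$$
\alpha:=\min_{n\ge1}(nq+2j_n),\qquad M_\beta:=\{n:nq+2j_n=\beta\}.
$$
Let $J_n$ be the $n$-fold Wiener integral with respect to a Gaussian white noise on $A(d,k)$ with control measure $\lambda$.

\begin{theorem}\label{thnclt}
Let $\BQ$ have a bounded density, and let $\beta\in(0,d)$ satisfy $\beta\le\alpha$. For each $n\in M_\beta$ there is a real symmetric $\psi_n\in L^2(\lambda^n)$ with $\hat\psi_n(\bL,\bs)=\hat\varphi(s_1+\dots+s_n)g_{n,j_n}(\bL,\bs)$, and
\begin{equation}\label{nclt}
r^{\beta/2-d}F_r\tod\sum_{n\in M_\beta}\frac1{n!}J_n(\psi_n),
\end{equation}
with convergence of the variances. This has the following consequences.

{\rm(a)} If $\alpha<d$ and $\varphi$ is not almost everywhere zero, the limit for $\beta=\alpha$ has positive variance. It is Gaussian if and only if $M_\alpha=\{1\}$.

{\rm(b)} If $\alpha\ge d$, then $\BV F_r=o(r^{d+\eps})$ for every $\eps>0$.
\end{theorem}

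\begin{remark}\rm
If $j_n=0$, the coarea formula identifies the kernel as
\begin{equation}\label{inter}
\psi_n(\bE)=\frac{a_n(\bL)}{[\bL]}\int_{E_1\cap\dots\cap E_n}\varphi\,\dint\cH^{d-nq},
\end{equation}
where $[\bL]$ is the volume of the parallelepiped spanned by orthonormal bases of $L_1^\perp,\dots,L_n^\perp$. So the intersection processes studied in \cite{LPST}, weighted by a function of the directions, also govern functionals that are not U-statistics. Both sides of \eqref{nclt} are linear in $\varphi$, so the convergence holds jointly for finitely many test functions.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thnclt}]
Let $m$ be the smallest integer with $mq>\beta$. By \eqref{tail} and \eqref{rho}, the chaoses of order at least $m$ have total variance $o(r^{2d-\beta})$.

Fix $n<m$ and put $\tau:=(\beta-nq)/2$, so that $0\le\tau\le j_n$. The process $r^{-1}\eta$ is Poisson with intensity measure $r^q\lambda$. Denoting its multiple integrals by $I_{n,r}$, we have
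$$
r^{\beta/2-d}I_n(f_{n,r})=r^{-nq/2}I_{n,r}(\psi_{n,r}),\qquad\psi_{n,r}(\bE):=r^{(\beta+nq)/2-d}f_{n,r}(r\bE).
$$
By \eqref{four},
$$
\hat\psi_{n,r}(\bL,\bs)=\hat\varphi(s_1+\dots+s_n)\,r^\tau\hat g_n(\bL,\bs/r).
$$
All derivatives of $\hat g_n$ with respect to $\bs$ are bounded. Taylor's formula therefore gives
\begin{equation}\label{taylor}
|\hat g_n(\bL,\bs)|\le C_{\tau'}|\bs|^{\tau'}\qquad\text{for all real }\tau'\in[0,j_n].
\end{equation}
It also shows that $r^\tau\hat g_n(\bL,\bs/r)$ tends to $g_{n,j_n}(\bL,\bs)$ if $n\in M_\beta$, and to zero otherwise.

For the Haar measure, the image of $\dint s\,\BQ(\dint L)$ under $(L,s)\mapsto s$ is rotation invariant and homogeneous of degree $q$. For our $\BQ$ it is thus at most $C|s|^{q-d}\,\dint s$. Recall that $|\cdot|^{a-d}*|\cdot|^{b-d}$ is a multiple of $|\cdot|^{a+b-d}$ if $a,b>0$ and $a+b<d$. Since $|\bs|^{2\tau}\le C\sum_i|s_i|^{2\tau}$ and $nq+2\tau=\beta<d$, we obtain
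$$
\iint|\hat\varphi(s_1+\dots+s_n)|^2|\bs|^{2\tau}\,\dint\bs\,\BQ^n(\dint\bL)\le C\int|\hat\varphi(t)|^2|t|^{\beta-d}\,\dint t.
$$
This is finite, because $\hat\varphi$ is bounded and square integrable. By dominated convergence, $\psi_{n,r}$ converges in $L^2(\lambda^n)$, to $\psi_n$ if $n\in M_\beta$ and to zero otherwise.

For symmetric $\psi\in L^2(\lambda^n)$, both $r^{-nq/2}I_{n,r}(\psi)$ and $J_n(\psi)$ have variance $n!\|\psi\|_n^2$. So we may replace $\psi_{n,r}$ by its limit. It remains to note that $r^{-nq/2}I_{n,r}(\psi)\tod J_n(\psi)$, jointly for finitely many $n$ and $\psi$, as in \cite{DyM}. For symmetrised products of indicators of disjoint sets of finite measure this is the central limit theorem for Poisson variables. Linear combinations of such kernels are dense because $\lambda$ is diffuse. This proves \eqref{nclt}.

Assertion (b) follows since $M_\beta$ is then empty for all $\beta<d$. In (a), the analytic function $\hat\varphi$ vanishes only on a Lebesgue null set. Hence $\hat\varphi(s_1+\dots+s_n)\ne0$ almost everywhere, and $\psi_n\ne0$ for all $n\in M_\alpha$. If $n$ is the largest element of $M_\alpha$, the limit $Y$ satisfies $\BP(|Y|>t)\ge\exp(-Ct^{2/n})$ for large $t$, see \cite[Theorem 6.12]{Jan}. So $Y$ is not Gaussian if $n\ge2$.
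\end{proof}

\begin{example}\rm
Let $\eta$ be isotropic and let $N$ be the number of flats hitting $B_1$, that is, the number of cylinders of radius one that cover the origin. Let $X=f(N)$, where $f$ is non-constant and of polynomial growth. Then $g_n$ is the indicator that all $n$ flats hit $B_1$, multiplied by the mean of the $n$-th forward difference of $f$ at $N$. Let $m\ge1$ be the first order for which this mean is not zero; Charlier polynomials show that every $m$ occurs. Then $\alpha=mq$. If $mq<d$, the limit lies in the $m$-th Wiener chaos. If $mq\ge d$, Theorem \ref{thbm} applies to $F_r$ itself.
\end{example}

\begin{example}\label{exfail}\rm
In Theorem \ref{thbm} the condition $mq\ge d$ cannot be replaced by fast decay of covariances. Consider isotropic hyperplanes in dimension $d\ge3$. Let $g\ne0$ be a real even Schwartz function on $\R$ whose Fourier transform is supported by $\{1\le|s|\le2\}$. Let $X=I_2(g_2)/2$ with $g_2(E_1,E_2)=g(|E_1|)g(|E_2|)$. By \eqref{four} the spectral density of the field is a multiple of $\mu*\mu$, where $\mu(s)=|s|^{1-d}\hat g(|s|)^2$. So the covariance function is a Schwartz function, and $r^{-d}\BV F_r$ has a positive limit if $\int\varphi^2\,\dint x>0$.

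Split $f_{2,r}$ according to whether the angle $\theta$ between the hyperplanes exceeds $M/r$. On the support of $\hat g_2$ we have $|s_1+s_2|\ge\sin\theta$. So the part with $\theta>M/r$ has squared $L^2$-norm at most $Cr^d\int_{|t|\ge M/2}|\hat\varphi(t)|^2\dint t$. The other part has $L^1$-norm at most $Cr^d(M/r)^{d-1}=o(r^{d/2})$. Since $\BE|I_2(f)|\le4\int|f|\,\dint\lambda^2$, letting $r\to\infty$ and then $M\to\infty$ shows that $F_r/\sqrt{\BV F_r}\to0$ in probability.
\end{example}

\section{Poisson hyperplane tessellations}\label{sectess}

Let $k=d-1$. We write $H(u,t):=\{x:\langle x,u\rangle=t\}$ and regard $\BQ$ as an even probability measure on the unit sphere. We assume that it is not concentrated on a great subsphere, so that $\eta$ divides $\R^d$ into polytopes, called cells. For a polytope $K$ let $\nu(K)$ be the number of facets and $w_K(u)$ the width in direction $u$. The hyperplanes hitting $K$ have $\lambda$-measure $b(K):=\int w_K\,\dint\BQ$.

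A \emph{characteristic} is a measurable translation invariant function $h$ on polytopes such that $|h(K)|\le C(1+\operatorname{diam}K+\nu(K))^p$ for some $C$ and $p$. Fix a measurable translation covariant centre $z(K)\in K$ and a convex body $W$ of volume $|W|>0$. Summing over the cells $K$, put
$$
S_r(h):=\sum_Kh(K)\I\{z(K)\in rW\},\qquad\bar h_r:=S_r(h)/S_r(1),
$$
with $0/0:=0$. The cell intensity $\gamma$ and the typical cell $Z$, taken modulo translations, are defined by $\BE S_r(h)=\gamma r^d|W|\,\BE h(Z)$. They do not depend on the centre, see \cite{SW}. We write $h_0:=h-\BE h(Z)$.

For a bounded even measurable function $f$ on the sphere let $\nu_K(f)$ be the sum of $f$ over the facet normals of $K$, and let $Y_K(f):=\nu_K(f)-\int fw_K\,\dint\BQ$. By Lemma \ref{lecells} below there are a bounded function $a_1^h$ and a bounded symmetric function $a_2^h$, even in each argument, such that
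\begin{equation}\label{a12}
\begin{split}
\int a_1^hf\,\dint\BQ&=\gamma\,\BE\big[h(Z)Y_Z(f)\big],\\
\int a_2^h\,(f\otimes f)\,\dint\BQ^2&=\gamma\,\BE\big[h(Z)\big(Y_Z(f)^2-\nu_Z(f^2)\big)\big]
\end{split}
\end{equation}
for all such $f$. These identities determine them almost everywhere.

\begin{theorem}\label{thcells}
For every characteristic $h$ the finite limit $\sigma(h)^2:=\lim r^{1-2d}\BV S_r(h)$ exists, and
$$
\frac{S_r(h)-\BE S_r(h)}{r^{d-1/2}}\tod\sigma(h)\mathcal N,\qquad\sqrt r\big(\bar h_r-\BE h(Z)\big)\tod\frac{\sigma(h_0)}{\gamma|W|}\mathcal N.
$$
We have $\sigma(h)^2\ge\iint a_1^h(u)^2\,\cH^{d-1}(W\cap H(u,t))^2\,\dint t\,\BQ(\dint u)$, with equality if $\BQ$ has no atoms. If $\sigma(h)>0$, the Wasserstein distance between the standardised $S_r(h)$ and $\mathcal N$ is $O(r^{-1/2})$.
\end{theorem}

A \emph{shape characteristic} is a characteristic that is invariant under all similarities. The indicator of a combinatorial type is an example.

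\begin{theorem}\label{thshape}
Let $\eta$ be isotropic and let $h$ be a shape characteristic. Then $\sigma(h_0)=0$, and $a_2^{h_0}$ is a function $a(\theta)$ of the angle $\theta\in(0,\pi/2]$ between the two hyperplanes.

{\rm(a)} If $d\ge3$, then
$$
r\big(\bar h_r-\BE h(Z)\big)\tod\frac{J_2(\psi)}{2\gamma|W|},\qquad\psi(H,H'):=\frac{a(\theta)}{\sin\theta}\,\cH^{d-2}(W\cap H\cap H').
$$
Unless $a=0$ almost everywhere, the limit is non-degenerate and not Gaussian.

{\rm(b)} Let $d=2$ and assume that, for each $j$, $h$ is continuous on the set of $j$-gons. Then a version of $a$ has a limit $a_*(h)$ as $\theta\to0$, and
$$
\frac r{\sqrt{\log r}}\big(\bar h_r-\BE h(Z)\big)\tod\sqrt{\pi/|W|}\;a_*(h)\,\mathcal N.
$$
\end{theorem}

\begin{theorem}\label{thsimplex}
Let $\eta$ be isotropic and let $h$ be the indicator of the set of simplices. Then the limit in Theorem {\rm\ref{thshape}} is non-degenerate in every dimension $d\ge2$.
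\end{theorem}

\begin{remark}\rm
By linearity, Theorem \ref{thshape} holds jointly for finitely many characteristics. In the plane the same variable $\mathcal N$ serves for all of them. At the scale $\sqrt{\log r}/r$, the frequencies of triangles, quadrilaterals and so on thus fluctuate along a single direction.
\end{remark}

The following lemma connects the cells with the previous sections. Let $\chi\ge0$ be a continuous radial function with support in $B_1$ and integral one.

\begin{lemma}\label{lecells}
Let $h$ be a characteristic, $X:=\sum_Kh(K)\chi(z(K))$ and $\varphi:=\I_W$.

{\rm(a)} $X$ is quasi-local.

{\rm(b)} The remainder $R_r:=S_r(h)-\BE S_r(h)-F_r$ satisfies $\BE R_r^2=O(r^{2d-2})$. If $\BQ$ has a bounded density, then $\BE R_r^2=o(r^{2d-2})$.

{\rm(c)} The functions $a_1$ and $a_2$ of \eqref{an} satisfy \eqref{a12}.
\end{lemma}

\begin{proof}
(a) Choose $d$ linearly independent vectors in the support of $\BQ$, and small caps $O_1,\dots,O_{2d}$ around them and their negatives. There is an $\eps>0$ such that every $x\in\R^d$ satisfies $\inf_{u\in O_i}\langle x,u\rangle\ge\eps|x|$ for some $i$. Let $t_i$ be the smallest $t>1$ such that $H(u,t)\in\eta$ for some $u\in O_i$. Then $\varrho:=\max_it_i/\eps$ has an exponential tail, and all cells meeting $B_1$ lie in $B_\varrho$. This remains true when hyperplanes are added to $\eta$, since they only subdivide cells. The number $N$ of hyperplanes of $\eta$ hitting $B_\varrho$ has moments of all orders, by the Cauchy-Schwarz inequality on the events $\{j-1<\varrho\le j\}$.

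Consider the signed measure $\xi:=\sum_Kh(K)\delta_{z(K)}$. Adding a hyperplane that misses $B_\varrho$ does not change $\xi$ on $B_1$, whichever other hyperplanes have been added. After at most $n$ additions, $B_\varrho$ contains at most $(N+n+1)^d$ cells, each with at most $N+n$ facets. So the total variation satisfies
\begin{equation}\label{dom}
|D^n_{H_1,\dots,H_n}\xi|(B_1)\le C_n(1+\varrho+N)^{d+p}\,\I\{\varrho\ge\max_i|H_i|\},
\end{equation}
without the indicator if $n=0$. Since $X=\int\chi\,\dint\xi$, H\"older's inequality gives (a).

(b) Up to centring, $R_r$ is the $\xi$-integral of $\I_{rW}-\I_{rW}*\chi$. This function is bounded by one and vanishes at distance more than one from the boundary of $rW$. Let $V_r$ be the set of points within distance two of this boundary, so that $|V_r|=O(r^{d-1})$. Then $|D_HR_r|\le C\int_{V_r}|D_H\xi|(B_1+x)\,\dint x$. By \eqref{dom}, \eqref{conv} and \eqref{poinc},
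$$
\BE R_r^2\le C\int_{V_r}\int_{V_r}\rho(x-x')\,\dint x\,\dint x'\le C|V_r|^2.
$$
Under \eqref{rho} the double integral is at most $C|V_r|(M^d+|V_r|/M)$ for every $M\ge1$. This proves (b).

(c) A polytope $K$ is a cell if and only if its facet hyperplanes belong to $\eta$ and no hyperplane of $\eta$ meets its interior. Apply the multivariate Mecke formula to the facet hyperplanes. It shows that in $\BE\sum_K\Psi(K,\eta)$ we may replace $\eta$ by the facet hyperplanes of $K$ together with an independent copy of $\eta$ restricted to the hyperplanes missing $K$.

Put $f_M(H(u,t)):=f(u)\I\{|t|\le M\}$. Let $\nu_K(f_M)$ be the sum of $f_M$ over the facet hyperplanes, and let $Y_K(f_M)$ be this sum minus the $\lambda$-integral of $f_M$ over the hyperplanes hitting $K$. We have $I_1(f_M)=\int f_M\,\dint(\eta-\lambda)$ and $I_2(f_M\otimes f_M)=I_1(f_M)^2-\int f_M^2\,\dint\eta$. After the replacement their means are $Y_K(f_M)$ and $Y_K(f_M)^2-\nu_K(f_M^2)$. Since $\int g_nf_M^{\otimes n}\,\dint\lambda^n=\BE[XI_n(f_M^{\otimes n})]$, it follows that
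\begin{align*}
\int g_1f_M\,\dint\lambda&=\BE\sum_Kh(K)\chi(z(K))Y_K(f_M),\\
\int g_2\,(f_M\otimes f_M)\,\dint\lambda^2&=\BE\sum_Kh(K)\chi(z(K))\big(Y_K(f_M)^2-\nu_K(f_M^2)\big).
\end{align*}
Let $M\to\infty$. Dominated convergence applies by the bounds in (a) and gives \eqref{a12}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thcells}]
The assertions on $S_r(h)$ follow from Lemma \ref{lecells}, Proposition \ref{prvar}(a) and Theorem \ref{thclt}. For the rate, note that the standardised versions of $S_r(h)$ and $F_r$ differ by $O(r^{-1/2})$ in $L^2(\BP)$ if $\sigma(h)>0$. The assertion on $\bar h_r$ follows from
\begin{equation}\label{ratio}
\bar h_r-\BE h(Z)=\frac{S_r(h_0)}{S_r(1)}\quad\text{on }\{S_r(1)>0\},\qquad\frac{S_r(1)}{r^d}\to\gamma|W|\quad\text{in probability},
\end{equation}
since $\BE S_r(h_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thshape}]
By \eqref{a12} and isotropy, $a_1^{h_0}$ is constant and $a_2^{h_0}$ depends only on the angle. The complementary theorem of Miles \cite{Miles71}, in the form given in \cite{BCR}, states that given $\nu(Z)=j$, the variable $b(Z)$ is Gamma distributed with parameters $j-d$ and $1$, and is independent of $Z/b(Z)$. Taking $f=1$ in \eqref{a12}, we get
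$$
a_1^{h_0}=\gamma\,\BE\big[h_0(Z)(\nu(Z)-b(Z))\big]=\gamma d\,\BE h_0(Z)=0.
$$
Thus $\sigma(h_0)=0$. Let $X$ be the functional of Lemma \ref{lecells} for $h_0$. Then $j_1\ge1$ and hence $\alpha\ge2$. By \eqref{ratio} and Lemma \ref{lecells}(b) it suffices to consider $F_r$. Part (a) is now Theorem \ref{thnclt} with $\beta=2$, together with \eqref{inter}.

Let $d=2$. By \eqref{four} and \eqref{taylor} with $\tau'=1/2$,
$$
\BV F_r^{(1)}\le Cr^4\int_{\R^2}|\hat\varphi(rs)|^2\,|s|\,|s|^{-1}\,\dint s=O(r^2).
$$
Since $\gamma=1/\pi$, part (b) follows from Theorem \ref{thbm} and Proposition \ref{prvar}(c), once we know that $a_*(h)$ exists. To show this we may take the centroid as the centre, since \eqref{a12} does not involve the centre. Then
$$
a_2(u,v)=\iint\BE D^2_{H(u,t),H(v,t')}X\,\dint t\,\dint t'
$$
is defined for all $u,v$ and depends only on the angle. For $t\ne t'$ the lines $H(u,t)$ and $H(u,t')$ are disjoint, and almost surely they contain no vertex of the tessellation. For $v$ near $u$, the lines $H(u,t)$ and $H(v,t')$, singly or together, therefore cut the cells meeting $B_1$ into polygons whose vertices are constant in number and continuous in $v$. So $D^2_{H(u,t),H(v,t')}X$ is continuous at $v=u$. By \eqref{dom} and dominated convergence, $a_2(u,v)\to a_2(u,u)$ as $v\to u$.
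\end{proof}

\begin{proof}[Proof of Theorem \ref{thsimplex}]
Put $p_d:=\BE h(Z)$ and $T:=\gamma p_d$. Let $\kappa$ be the mean sine of the angle between two independent uniform directions.

\emph{Step 1: a formula for $a$.} We have $a=a_2^h-p_da_2^1$, where $a_2^1$ belongs to the constant characteristic $1$. To compute $a_2^1$, take the lexicographically smallest vertex as the centre. Each vertex of the tessellation is then the centre of exactly one cell, so $X$ is the sum of $\chi$ over all vertices. The Mecke formula gives $\gamma=\frac1{d!}\int|\det|\,\dint\BQ^d$ and
$$
a_2^1(u,v)=\frac1{(d-2)!}\int|\det(u,v,u_3,\dots,u_d)|\,\dint\BQ^{d-2}=\frac{d(d-1)\gamma}{\kappa}\sin\theta.
$$
The last equality holds because the integral is proportional to $\sin\theta$ and both sides have mean $d(d-1)\gamma$.

For $\bu=(u_0,\dots,u_d)$ in general position let $\nabla_i:=|\det(u_j:j\ne i)|$. In a simplex whose facets are orthogonal to the $u_i$, the facet volumes are proportional to the $\nabla_i$, by Minkowski's relation. So there is such a simplex $\Delta=\Delta(\bu)$ whose height over the $i$-th facet is $1/\nabla_i$ for every $i$. It is unique up to translation and reflection in a point. We abbreviate $b:=b(\Delta)$ and $w:=w_\Delta$. Since $1\le\operatorname{diam}\Delta\le Cb$, the quantities $1/b$ and $w/b$, and the Lipschitz constant of $w/b$, are bounded.

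Place the vertex of $\Delta$ opposite to the $0$-th facet at the origin. The hyperplanes $H(u_i,t_i)$ then bound the simplex $x+t\Delta$, where $x$ is the common point of those with $i\ge1$ and $t\in\R$. This change of variables has Jacobian $\nabla_0\cdot\nabla_0^{-1}=1$. So the Mecke formula gives, for translation invariant $\Psi$,
$$
\gamma\,\BE[h(Z)\Psi(Z)]=\frac1{(d+1)!}\iint_\R\Psi(t\Delta)e^{-|t|b}\,\dint t\,\BQ^{d+1}(\dint\bu).
$$
With $c:=2/(d+1)!$ we get $T=c\int b^{-1}\dint\BQ^{d+1}>0$. Inserting the formula into \eqref{a12} yields
\begin{equation}\label{aformula}
a(\theta)=A_1(\theta)-2A_2(\theta)+A_3(\theta)-\frac{d(d-1)T}{\kappa}\sin\theta,
\end{equation}
where, for unit vectors $u,v$ at angle $\theta$,
\begin{align*}
A_1(\theta)&:=c\,d(d+1)\int b^{-1}\,\dint\BQ^{d-1}&&\text{with }u_0=u,\ u_1=v,\\
A_2(\theta)&:=c\,(d+1)\int w(v)\,b^{-2}\,\dint\BQ^{d}&&\text{with }u_0=u,\\
A_3(\theta)&:=2c\int w(u)w(v)\,b^{-3}\,\dint\BQ^{d+1}.
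\end{align*}

\emph{Step 2: the slope at zero.} Write $v=u\cos\theta+e\sin\theta$ with a unit vector $e\perp u$. Let $\Delta_0$ be the facet of $\Delta$ orthogonal to $u_0=u$.

In $A_1$ fix $u_2,\dots,u_d$. Within $u^\perp$, the facets of $\Delta_0$ are orthogonal to $e$ and to the projections of $u_2,\dots,u_d$. The height of $\Delta_0$ in direction $e$ is $1/(\nabla_1\sin\theta)$, and $\nabla_1$ does not depend on $\theta$. Hence $b^*:=b(\Delta_0)\sin\theta$ does not depend on $\theta$, and $b^*\ge1/C$. The vertex opposite to $\Delta_0$ is joined to $\Delta_0$ by an edge whose direction $e'$ is orthogonal to $u_2,\dots,u_d$. Its length $1/(\nabla_1|\langle e',v\rangle|)$ stays bounded as $\theta\to0$. Therefore $b\sin\theta\ge b^*$ for all $\theta$, and $b\sin\theta\to b^*$ as $\theta\to0$. By bounded convergence, $A_1(\theta)/\sin\theta$ has a finite limit $A_1'(0)$, and $A_1(\theta)\le A_1'(0)\sin\theta$ for all $\theta$. Integrating this inequality over $v$ gives
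$$
A_1'(0)\ge d(d+1)T/\kappa.
$$

In $A_2$ we may average over $e$. The directional derivative of a support function is the support function of the corresponding face. The faces of $\Delta$ in the directions $\pm u$ are $\Delta_0$ and a vertex. So the right derivative of $w(v)$ at $\theta=0$, averaged over $e$, is half the average of $w_{\Delta_0}(e)$. This equals $b(\Delta_0)/(2\kappa)$, which is at most $b/(2\kappa)$. By bounded convergence,
$$
2A_2'(0)\le(d+1)T/\kappa.
$$
Finally, $A_3(0)-A_3(\theta)=c\int(w(u)-w(v))^2b^{-3}\,\dint\BQ^{d+1}=O(\theta^2)$. Thus the right-hand side of \eqref{aformula} extends continuously to $\theta=0$, and its right derivative there is at least
$$
\frac T\kappa\big(d(d+1)-(d+1)-d(d-1)\big)=\frac{(d-1)T}{\kappa}>0.
$$
Hence $a(\theta)\ne0$ for all small $\theta>0$. This proves the theorem for $d\ge3$.

\emph{Step 3: the plane.} For $d=2$ we must show that $a_*(h)=A_3(0)-2A_2(0)$ is not zero. Here $c=1/3$, $\int b^{-1}\dint\BQ^3=3T$ and $\int\nabla_0\,\dint\BQ^3=2\gamma$. A width is at most half the perimeter $\pi b$, so $\int w^2\,\dint\BQ\le\pi b^2/2$. Averaging over $u$ gives $A_3(0)\le\pi T$. Since $w(u_0)=1/\nabla_0$, the Cauchy-Schwarz inequality gives
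$$
A_2(0)=\int\nabla_0^{-1}b^{-2}\,\dint\BQ^3\ge\frac{(3T)^2}{2\gamma}=\frac92\,p_2T.
$$
Therefore $a_*(h)\le(\pi-9p_2)T$. By \cite{Miles64} we have $p_2=2-\pi^2/6$, so that $9p_2>3.19>\pi$ and $a_*(h)<0$.
\end{proof}

\begin{example}\rm
Characteristics that measure size behave differently. Let $\eta$ be isotropic, and let $h>0$ be a motion invariant characteristic that is homogeneous of degree $\beta>0$, such as the diameter, the inradius or a power of the volume. The complementary theorem gives $\BE[h(Z)(\nu(Z)-b(Z))]=(d-\beta)\BE h(Z)$. Hence $a_1^{h_0}=-\beta\gamma\,\BE h(Z)$. By Theorem \ref{thcells}, $\sqrt r\,(\bar h_r/\BE h(Z)-1)$ converges to a centred Gaussian variable with variance
$$
\frac{\beta^2}{|W|^2}\int\cH^{d-1}(W\cap H)^2\,\lambda(\dint H)>0.
$$
This variance depends on $h$ only through its degree.
\end{example}

\end{document}
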